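\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ACF}{\mathrm{ACF}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\trdeg}{\mathrm{trdeg}}

\title[A transfer principle for pairs of fields]{A transfer principle for algebraically closed fields with a distinguished subfield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an infinite field, possibly with extra structure, and let $K$ be an algebraically closed extension of infinite degree. We prove that $F$ and the pair $(K,F)$ agree on every dividing line given by a countably indivisible Horn pattern or configuration. For bounded $F$ the Horn condition is unnecessary. Supersimplicity, strongness and straight maximality also transfer. Indivisibility cannot be omitted: there is a straightly definable property that holds of proper pairs of algebraically closed fields and of no algebraically closed field.
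\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $T$ be a complete theory of infinite fields, possibly with extra structure. The models of $\ACF_T$ are the pairs $(K,F)$ in which $K$ is an algebraically closed field of infinite degree over $F\models T$. For pure fields this theory goes back to Keisler \cite{Kei}. Its place in classification theory was studied by d'Elb\'ee, Kaplan and Neuhauser \cite{DKN}, who showed that $\lambda$-stability, NIP, simplicity and NSOP$_1$ pass from $T$ to $\ACF_T$. They asked which other properties do so, and named NTP$_2$ and NSOP$_n$ \cite[Question 7.1]{DKN}.

Ahn, Kim, Lee and Lee \cite{AKLL} added NTP$_1$, NTP$_2$ and NATP to the list. The most general earlier result that we know is due to Kim \cite{Kim}. It treats a class of dividing lines defined by positive patterns along generalized indiscernibles, which includes NCTP, NBTP and NPM$^{(k)}$. The cases NSOP$_2$ and NSOP$_3$ reduce to NSOP$_1$ by \cite{Mut,Che}. On the other hand, SOP and SOP$_n$ for $n\ge4$ are not given by positive patterns \cite{Bai}, and the higher-arity preservation theorems of \cite{Kim} do not include $\ACF_T$.

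These results suggest that $T$ and $\ACF_T$ might agree on every property that is \emph{straightly definable} in the sense of Shelah \cite{She}, that is, defined by a pattern of consistency and inconsistency among instances of a formula and its negation. We show that this is false, and that a large part of it becomes true once countable decompositions are allowed. The terminology is explained in Section~\ref{s:prelim}.
\begin{enumerate}
\item Every Horn pattern, and every Horn configuration of any arity, that occurs in $\ACF_T$ is a countable increasing union of ones that occur in $T$. So the two theories agree on all \emph{countably indivisible} Horn patterns and configurations. If the models of $T$ are bounded fields, the Horn condition can be dropped (Theorem~\ref{main}).
\item There is a pattern that occurs in $\ACF_T$ and in no algebraically closed field (Theorem~\ref{counter}). Thus the unrestricted statement fails already for $T=\ACF_p$, in every characteristic.
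\end{enumerate}
Countably indivisible non-Horn patterns over unbounded fields remain open in general, although we do settle the strongest pattern property, straight maximality (Proposition~\ref{sm}).

The proof of (1) uses neither indiscernibles nor independence relations. We place $K$ inside a countable union of structures definable in $F$, which in turn maps to a direct power of $K$ (Theorem~\ref{pres}). The idea of coding the elements of a model by terms along a construction sequence comes from the representations of stable theories of Cohen and Shelah \cite{CS}. What has to be added here is control of the terms that code no element, since the quantifiers of $F$ range over those as well. The obstruction in (2) is Hartshorne's connectedness theorem.

Among the consequences are the following.
\begin{enumerate}
\item[(a)] NSOP$_n$ for every $n$, NSOP, NIP$_k$, NFOP$_k$ and NOP$_2$ pass from $T$ to $\ACF_T$ (Corollary~\ref{named}).
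\item[(b)] So do supersimplicity, strongness and strong dependence (Proposition~\ref{global}).
\item[(c)] A PAC field is NSOP$_n$ if and only if the complete system of its absolute Galois group is (Corollary~\ref{galois}).
\end{enumerate}

\section{Preliminaries}\label{s:prelim}

We collect what is needed about $\ACF_T$ and then describe the dividing lines under consideration. The language of $T$ is $L$, and that of $\ACF_T$ is $L^P$. Single letters may denote finite tuples, and maps act on tuples coordinatewise. Unless stated otherwise, definable means definable with parameters. We use freely that, in an algebraically closed field, Zariski closure, dimension, irreducible components and smooth loci are definable in families.

\subsection{The theory $\ACF_T$}

\begin{fact}[\cite{DKN}]\label{facts}
\leavevmode
\begin{enumerate}
\item (Proposition 4.1) $\ACF_T$ is complete.
\item (Proposition 4.11) For $\kappa>|L|$, a model $(K,F)$ is $\kappa$-saturated iff $F$ is $\kappa$-saturated and $\trdeg(K/F)\ge\kappa$.
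\item (Lemma 5.21) A subset of $F^n$ that is $\emptyset$-definable in $(K,F)$ is $\emptyset$-definable in $F$.
\item (Lemma 3.10, Corollary 4.10) An inclusion of models $(K,F)\subseteq(K',F')$ is elementary if $F\preceq F'$ and $K$ is linearly disjoint from $F'$ over $F$.
\end{enumerate}
\end{fact}

\begin{notation}
Fix a $\kappa$-saturated $F\models T$, where $\kappa$ exceeds $|L|$ and the size of the pattern or configuration to be transferred. Let $E=\{e_c:c\in F\}$ be algebraically independent over $F$, and put $K=\overline{F(E)}$. Then $(K,F)$ is a $\kappa$-saturated model of $\ACF_T$. For a tuple $t$ from $F$, write $e_t=(e_{t_1},e_{t_2},\dots)$. For a tuple $a$ from $K$, let $I_d(a)$ be the set of polynomials over $F$ of total degree at most $d$ that vanish at $a$.
\end{notation}

Every field automorphism of $K$ over $F$ is an automorphism of the pair. Hence two tuples with the same ideal over $F$ have the same type over $F$.

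\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item For every $L^P$-formula $\phi(x)$ there is $d\ge1$ such that the truth value of $\phi(a)$ depends only on $I_d(a)$.
\item For every $L^P$-formula $\chi(z,w)$, the set of tuples $(c,t)$ from $F$ with $\models\chi(c,e_t)$ is $\emptyset$-definable in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conditions $I_d(a)=I_d(a')$ are $\emptyset$-definable, and together they imply $\phi(a)\leftrightarrow\phi(a')$. Apply saturation.

(2) Splitting into cases, assume that the entries of $t$ are distinct. Take $d$ for $\chi$ as in (1). If $I_d(w)=0$, then $I_d(c,w)=I_d(c,e_t)$. So $\chi(c,e_t)$ is equivalent to $\exists w\,(I_d(w)=0\wedge\chi(c,w))$, and Fact~\ref{facts}(3) applies.
\end{proof}

\subsection{Patterns and configurations}

\begin{definition}
A \emph{pattern} on a set $I$ consists of two sets $\mathcal C,\mathcal D$ of pairs $(A,B)$ of finite subsets of $I$. It \emph{occurs} in a theory if there are a formula $\phi(x,y)$ and tuples $(b_i)_{i\in I}$ in a model such that
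\[\bigwedge_{i\in A}\phi(x,b_i)\wedge\bigwedge_{i\in B}\neg\phi(x,b_i)\]
is consistent for $(A,B)\in\mathcal C$ and inconsistent for $(A,B)\in\mathcal D$. The pattern is \emph{Horn} if $|B|\le1$ for all $(A,B)\in\mathcal D$. No restriction is placed on $\mathcal C$.
\end{definition}

The straightly definable properties are those that assert the occurrence of a pattern; see \cite{She,Bai,DM}. We may allow parameters in $\phi$ and let $x$ range over any nonempty definable set $D$. Indeed, we can treat all points outside $D$ as one fixed point of $D$, and append the parameters to each $b_i$.

\begin{definition}
A \emph{configuration} is a pair $(A,\Sigma)$, where $A$ is a relational structure and $\Sigma$ is a set of equality-free universal sentences in its language. It \emph{occurs} in a theory if some model has a definable structure $N\models\Sigma$ with a homomorphism $A\to N$. It is \emph{Horn} if each member of $\Sigma$ is the universal closure of some $\alpha_1\wedge\dots\wedge\alpha_k\to\beta$, with $k\ge0$, the $\alpha_i$ atomic, and $\beta$ atomic or $\bot$.
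\end{definition}

For example, SOP$_n$ for $n\ge3$ is given by an infinite linear order $A$ and the axiom forbidding $n$-cycles. To have a relation reflected as well as preserved, add a symbol for its complement and the Horn axiom that the two are disjoint. In this way Horn configurations express trace definability of a given structure \cite{Wal} and the poset properties of \cite{GM}.

A pattern is restricted to a subset by keeping the conditions supported there. A configuration is restricted by replacing $A$ with a substructure. A homomorphism of patterns is a map that sends $\mathcal C$ into $\mathcal C$ and $\mathcal D$ into $\mathcal D$.

\begin{definition}
A pattern or relational structure is \emph{countably indivisible} if, whenever its underlying set is written as an increasing union $\bigcup_{n<\omega}I_n$, there is one $n$ such that every finite restriction has a homomorphism into the restriction to $I_n$. A configuration $(A,\Sigma)$ is countably indivisible if $A$ is.
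\end{definition}

By compactness, occurrence depends only on the finite restrictions. So we are free to enlarge the index set in order to obtain indivisibility, for instance from $\omega$ to $\omega_1$. Further examples are given in Section~\ref{s:app}.

\section{Presenting the pair in the subfield}

This section contains the structural results on which all the transfer theorems rest.

\begin{definition}
A \emph{presentation} consists of an elementary extension $(K',F')\succeq(K,F)$, a union $U=\bigcup_nU_n$ of nonempty sets definable in $F'$ along definable inclusions $U_n\subseteq U_{n+1}$, a map $s:K\to U$, and a nonempty set $\Omega$ of maps $U\to K'$, subject to the following conditions.
\begin{enumerate}
\item[(P1)] $h\circ s=\mathrm{id}_K$ for all $h\in\Omega$.
\item[(P2)] For every $L^P(K)$-formula $\phi(x)$, the set
\[\phi^\Box=\{u\in U^{|x|}:\ \models\phi(h(u))\text{ for all }h\in\Omega\}\]
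meets each $U_n^{|x|}$ in a set definable in $F'$.
\item[(P3)] For every $L^P$-formula $\phi(x,y)$ and every $n$ there is $n'$ with this property. For every finite $B\subseteq(s^{-1}U_n)^{|y|}$ and every $a\in K^{|x|}$, some $u\in U_{n'}^{|x|}$ satisfies $\tp_\phi(h(u)/B)=\tp_\phi(a/B)$ for all $h\in\Omega$.
\end{enumerate}
\end{definition}

By (P1), we have $s(a)\in\phi^\Box$ iff $\models\phi(a)$. Also by (P1), it suffices to check (P2) for formulas without parameters, since a parameter $b$ can be replaced by $s(b)$.

\subsection{Witnesses}

The next lemma will give (P3). Its point is that the bounds do not depend on $B$.

\begin{lemma}\label{witness}
For every $L^P$-formula $\phi(x,y)$ there are $m$ and finitely many ring formulas $\chi(x,z)$, each with at most $m$ solutions in $K$ for every $z$, such that the following holds. For every finite $B\subseteq K^{|y|}$ and every $a$, there are one of these $\chi$ and a tuple $c$, made up of elements of $F\cup E$ and entries of members of $B$, such that $\chi(K,c)$ is nonempty and all its elements realize $\tp_\phi(a/B)$.
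\end{lemma}

\begin{proof}
Take $d$ for $\phi$ from Lemma~\ref{basic}(1). Let $Z$ be the common zero set of the polynomials $f(x,b)$ with $b\in B$ and $f\in I_d(a,b)$. These lie in the finite-dimensional space $K[x]_{\le d}$, so boundedly many of them define $Z$. Let $Z_0$ be an irreducible component of $Z$ containing $a$. Choose a set $J$ of $\dim Z_0$ coordinates onto which $Z_0$ projects dominantly, and a $J$-tuple $e$ from $E$ algebraically independent over $F(B)$. Then $K$ contains a generic point $a'$ of $Z_0$ over $\overline{F(B)}$ with $a'_J=e$.

Since $a'\in Z$ and $a'$ specializes to $a$ over $F(B)$, we have $I_d(a',b)=I_d(a,b)$ for all $b\in B$. The point $a'$ lies on no other component of $Z$, and $Z_0\cap\{x_J=e\}$ is finite. So $a'$ belongs to the set $D$ of isolated points of $Z\cap\{x_J=e\}$. By B\'ezout's inequality, $|D|\le m:=d^{|x|}$.

Every $a''\in D$ satisfies $I_d(a'',b)\supseteq I_d(a',b)$ for all $b\in B$. If the inclusion is strict for some $b$, choose $g$ in the difference. The condition $g(x,b)\ne0$ then removes $a''$ and keeps $a'$. After imposing at most $m$ such conditions we have a nonempty subset of $D$ whose elements all realize $\tp_\phi(a/B)$. Its definition has one of finitely many forms.
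\end{proof}

\subsection{Arbitrary fields}

\begin{theorem}\label{pres}
There is a presentation with $(K',F')=(K,F)$ that also satisfies:
\begin{enumerate}
\item[(P4)] for every $n$, the sets $\{h(u):h\in\Omega\}$ with $u\in U_n$ have bounded finite size.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Theta$ be the countable set of ring formulas $\theta(x,y_1,\dots,y_k)$, in single variables, such that $\theta(K,b)$ is nonempty and of bounded finite size for all $b$. Let $U$ be the set of formal terms generated as follows. For each $c\in F$ there are two atoms $\langle c\rangle$ and $[c]$. If $\theta\in\Theta$ and $u_1,\dots,u_k$ are terms, then so is $\epsilon_\theta(u_1,\dots,u_k)$.

The \emph{shape} of a term is what remains when the labels $c$ are erased. There are countably many shapes, and the terms of a given shape correspond to a Cartesian power of $F$. Enumerate the shapes, and let $U_n$ consist of the terms whose shape has index at most $n$. This is a finite disjoint union of powers of $F$, which we regard as a definable set.

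An \emph{evaluation} is a map $h:U\to K$ such that
\[h\langle c\rangle=c,\qquad h[c]=e_c,\qquad \models\theta\bigl(h(\epsilon_\theta(u)),h(u)\bigr).\]
A map that satisfies these conditions on a set closed under subterms extends to an evaluation, by recursion on height. By induction, the number of possible values of a term is bounded in terms of its shape. This will give (P4).

To define $s$, well-order $K$ as $(a_\alpha)$. The coefficients of the minimal polynomial of $a_\alpha$ over $F(E,a_{<\alpha})$ are rational functions, over the prime field, of a finite tuple $b$ from $F\cup E\cup a_{<\alpha}$. Let $\theta(x,y)$ say that $x$ is a root of the monic polynomial whose coefficients are these functions of $y$, with the convention $1/0=0$. Then $\theta\in\Theta$. Put $s(a_\alpha)=\epsilon_\theta(v)$, where $v$ is obtained from $b$ by replacing $c\in F$, $e_c$ and $a_\beta$ with $\langle c\rangle$, $[c]$ and $s(a_\beta)$ respectively.

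Let $h$ be an evaluation. By induction on $\alpha$, the map $a_\beta\mapsto hs(a_\beta)$, $\beta<\alpha$, extends to a field embedding of $F(E,a_{<\alpha})$ into $K$ over $F(E)$. The successor step holds because $hs(a_\alpha)$ is a root of the image of the minimal polynomial of $a_\alpha$. Since $K/F(E)$ is algebraic, $\tau=h\circ s$ is an automorphism of $K$ over $F(E)$. Then $\tau^{-1}h$ is an evaluation with $\tau^{-1}hs=\mathrm{id}$.

Let $\Omega$ be the set of evaluations $h$ with $hs=\mathrm{id}$. We have shown that $\Omega\neq\emptyset$. Since $\tau$ is an automorphism of the pair, we have also shown that for $\phi$ without parameters, $u\in\phi^\Box$ iff $\phi(h(u))$ holds for \emph{all} evaluations $h$.

For (P2), fix the shapes of the entries of $u$ and the equalities among their labels $c$. There are finitely many possibilities within $U_n$, and each determines which subterms coincide. Introduce one variable for each distinct non-atomic subterm. The condition $u\in\phi^\Box$ now says that every assignment to these variables that satisfies the relevant formulas $\theta$ also satisfies $\phi$. This is an $L^P$-formula in $(c,e_c)$, so it is definable in $F$ by Lemma~\ref{basic}(2).

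For (P3), take $\chi$ and $c$ from Lemma~\ref{witness}. There is a tuple $v$ of atoms and members of $U_n$ with $h(v)=c$ for all $h\in\Omega$. Let $\theta_i(x_i;x_{<i},z)$ be $\exists x_{>i}\,\chi$ when that formula has a solution in $x_i$, and $x_i=0$ otherwise. Define successively $u_i=\epsilon_{\theta_i}(u_{<i},v)$. Then $\models\chi(h(u),c)$ for all $h\in\Omega$, and only finitely many shapes are possible for $u$.
\end{proof}

\subsection{Bounded fields}

A field is \emph{bounded} if it has finitely many separable extensions of each degree. This depends only on its theory. For such fields the roots can be chosen coherently, using the classical description of an algebraic power series by an equation and a simple initial value.

\begin{theorem}\label{bounded}
If $F$ is bounded, then there is a presentation with $|\Omega|=1$.
\end{theorem}

\begin{proof}
Take a sufficiently saturated $F'\succeq F$. It contains a family $(\tilde c)_{c\in F}$ algebraically independent over $F$. Form $E'=\{e'_t:t\in F'\}$ and $K'=\overline{F'(E')}$ as before, and embed $K$ in $K'$ over $F$ with $e_c\mapsto e'_{\tilde c}$. The extension $F'/F$ is regular and algebraically disjoint from $K$, hence linearly disjoint from it. So the embedding is elementary by Fact~\ref{facts}(4).

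Let $U_n$ consist of the quadruples $(f,t,\alpha,q)$ in which $t$ is a tuple of at most $n$ distinct elements of $F'$, the polynomial $f(W,X)$ over $F'$ has degree at most $n$, the element $\alpha$ is a simple root of $f(t,X)$, and $q\le n$ is a power of the characteristic exponent. (Start with $n=1$.) All such $\alpha$ lie in one finite separable extension $F'(\beta)$, so $U_n$ is a definable set.

Let $R$ be the union of the rings $\overline{F'}[[e'_t-t]]$ over all finite tuples $t$ of distinct elements. By Hensel's lemma, $f(e'_t,X)$ has a unique root $\rho\in R$ with constant term $\alpha$. Embed the relative algebraic closure of $\overline{F'}(E')$ in $\mathrm{Frac}(R)$ into $K'$ over $\overline{F'}(E')$. Define $h(f,t,\alpha,q)=\rho^{1/q}$ and $\Omega=\{h\}$.

Say that $a\in K$ has \emph{complexity} at most $n$ if $g(e_c,a)=0$ for some nonzero $g$ over $F$ of degree at most $n$ and some tuple $c$ of at most $n$ distinct elements. We may take $g$ irreducible and write $g=f(W,X^q)$ with $f$ separable in $X$. Since $\tilde c$ is algebraically independent over $F$, the polynomial $f(\tilde c,X)$ has $\deg_Xf$ simple roots. They lift to all the roots of $f(e'_{\tilde c},X)$, so $a\in h(U_n)$.

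We can therefore choose $s$ with $hs=\mathrm{id}$. We can also arrange that $s^{-1}U_n$ contains only elements of complexity at most $n$: add to the codes in $U_n$ a dummy integer coordinate between $1$ and $n$, and let $s(a)$ record the complexity of $a$ there. Now suppose that the entries of $B$ have bounded complexity. Each coordinate of a witness from Lemma~\ref{witness} lies in a finite set defined over $F\cup E$ by one of finitely many ring formulas. By quantifier elimination in $\ACF$ it has bounded complexity. This proves (P3).

For (P2), consider codes $u_i=(f_i,t_i,\alpha_i,q_i)\in U_n$. Fix the $q_i$, the lengths of the $t_i$ and the equalities among their entries. Let $t$ list the distinct entries, with corresponding variables $W$. By the Jacobian criterion, the equations $f_i(W,X_i)=0$ have exactly one irreducible component $Z$ through $(t,\alpha)$, and $\dim Z=|t|$. The point $(e'_t,\rho)$ specializes to $(t,\alpha)$ over $\overline{F'}$, so it lies on $Z$. All points of $Z$ above $e'_t$ are generic over $\overline{F'}$, and hence have the same type in the pair.

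As $Z$ is uniformly definable from the codes and $\beta$, the condition $\phi(h(u))$ is expressed by an $L^P$-formula in $e'_t$, the coordinates of $u$, and $\beta$. The roots of the minimal polynomial of $\beta$ are conjugate over $F'(E')$, so $\beta$ may be replaced by a quantifier over these roots. Lemma~\ref{basic}(2), applied to $(K',F')$, finishes the proof.
\end{proof}

\section{Classification}

We now transfer patterns and configurations. We then treat some properties that need an additional argument.

\subsection{The transfer principle}

\begin{theorem}\label{main}
Let $\Pi$ be a pattern or a configuration. Assume that $\Pi$ is Horn or that the models of $T$ are bounded.
\begin{enumerate}
\item If $\Pi$ occurs in $\ACF_T$, then its underlying set is an increasing union $\bigcup_{n<\omega}I_n$ such that each restriction $\Pi|I_n$ occurs in $T$.
\item If $\Pi$ is countably indivisible, then it occurs in $\ACF_T$ if and only if it occurs in $T$.
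\end{enumerate}
\end{theorem}

\begin{proof}
Use the presentation of Theorem~\ref{pres} in the Horn case and that of Theorem~\ref{bounded} in the bounded case.

(1) Suppose that $\Pi$ is a pattern, witnessed in $K$ by $\phi(x,y)$ and $(b_i)_{i\in I}$. Let $I_n=\{i:s(b_i)\in U_n^{|y|}\}$, and take $n'$ from (P3). For $i\in I_n$ put
\[S_i=\{u\in U_{n'}^{|x|}:(u,s(b_i))\in\phi^\Box\}.\]
These sets are uniformly definable in $F'$ by (P2). They satisfy the consistency conditions by (P3).

Let $(A,B)\in\mathcal D$ be supported in $I_n$, and let $u\in U_{n'}^{|x|}$ lie in $S_i$ for all $i\in A$. For every $h\in\Omega$, the tuple $h(u)$ satisfies $\phi(x,b_i)$ for all $i\in A$. Hence it satisfies $\phi(x,b_j)$ for some $j\in B$. If $|B|\le1$ or $|\Omega|=1$, then $j$ does not depend on $h$, so $u\in S_j$. Thus the inconsistency conditions hold too.

Now suppose that $\Pi=(A,\Sigma)$. Let $N\models\Sigma$ be defined in the pair by a formula $\delta(x)$ and formulas $\phi_R$, and let $j:A\to N$ be a homomorphism. Let $N_n$ have domain $\delta^\Box\cap U_n^{|x|}$ and relations $\phi_R^\Box$; we discard the finitely many $n$ for which this domain is empty. It is definable in $F'$. Every $h\in\Omega$ maps $N_n$ into $N$, and a relation holds in $N_n$ iff it holds in $N$ after applying each $h$. So $N_n$ satisfies the equality-free universal Horn sentences true in $N$. If $|\Omega|=1$, it satisfies all the equality-free universal sentences true in $N$. Finally, $s\circ j$ is a homomorphism into $N_n$ on $I_n=\{a:sj(a)\in U_n^{|x|}\}$.

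(2) Occurrence in $T$ implies occurrence in $\ACF_T$, since $F$ is definable in the pair. Conversely, choose $n$ for the union in (1) by indivisibility. All finite restrictions of $\Pi$ then occur in $T$ with the same formulas, and compactness applies.
\end{proof}

For the rest of this section we use the presentation of Theorem~\ref{pres}. The \emph{level} of a tuple $a$ is the least $n$ such that all entries of $s(a)$ lie in $U_n$.

\subsection{Infinitely many formulas}

We recall three standard definitions, in each of which $x$ is a finite tuple. A theory is not \emph{strong} if there are $\phi_i(x,y_i)$, $k_i$ and $(b_{ij})_{i,j<\omega}$ such that the $i$-th row $\{\phi_i(x,b_{ij})\}_j$ is $k_i$-inconsistent and each path $\{\phi_i(x,b_{if(i)})\}_i$ has a realization $a_f$. It is not \emph{strongly dependent} if there are $\phi_i$, $b_{ij}$ and $a_f$ with $\models\phi_i(a_f,b_{ij})$ iff $j=f(i)$. It is not \emph{supersimple} if there is a tree of formulas $\phi_{|\eta|}(x,b_\eta)$, $\eta\in\omega^{<\omega}$, with consistent branches, in which the immediate successors of each $\eta$ are $k_{|\eta|}$-inconsistent.

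\begin{proposition}\label{global}
The theory $T$ is strong, strongly dependent or supersimple if and only if $\ACF_T$ has the same property.
\end{proposition}

\begin{proof}
We must move a witness of failure from the pair to $F$. Replacing formulas by $\phi_i^\Box$ and tuples by their images under $s$ preserves the truth values on these tuples and preserves $k$-inconsistency. So it suffices to bound the level of the realizations, and the level of the parameters of each single $\phi_i$.

For arrays, start with rows of length $\omega_1$. Thin each row to a row of length $\omega$ and constant level. By the Baire category theorem there is $n$ such that the $f$ with $a_f$ of level $n$ are dense in a basic open subset of $\omega^\omega$. After finitely many rows are discarded, every finite path extends to such an $f$. Compactness gives the required array in $T$.

For trees, start with $\omega_1^{<\omega}$. Apply the Baire category theorem in $\omega_1^\omega$, with $\omega_1$ discrete, and pass to the subtree above a node. We may then assume that every node lies on a branch with a realization of level $n$.

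It remains to homogenize the levels of the parameters, in the manner of \cite{RS}. Let $c_0(\eta)$ be the level of $b_\eta$. By recursion on $l$, choose decreasing uncountable sets $X_{\eta,l}$ of immediate successors of $\eta$ on which $c_l$ is constant, and call the constant value $c_{l+1}(\eta)$. For a given $N$, form the subtree of height $N$ that uses only successors in the sets $X_{\eta,N}$. The parameters at its nodes of length $l$ have level $c_l(\emptyset)$, which does not depend on $N$. Compactness applies again.
\end{proof}

\subsection{Straight maximality}

A theory is \emph{straightly maximal} if one definable family contains, for every $N$, sets $(D_A)_{A\subseteq N}$ such that the $D_{\{i\}}$ are nonempty and pairwise disjoint and $D_A=\bigcup_{i\in A}D_{\{i\}}$. This is the strongest consistent straightly definable property (see \cite{She,Bai}). The conditions on unions are not Horn.

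\begin{proposition}\label{sm}
The theory $T$ is straightly maximal if and only if $\ACF_T$ is.
\end{proposition}

\begin{proof}
Suppose that $\ACF_T$ is straightly maximal. By compactness there are sets $D_A=\phi(K,b_A)$, $A\subseteq\omega$, such that $A\mapsto D_A$ is a Boolean embedding into the power set of $D_\omega$.

Partition $\omega$ into infinite sets $J_n$. For some $n$, every subset of $J_n$ has the form $A\cap J_n$ with $b_A$ of level at most $n$. Otherwise, take a counterexample for each $n$ and let $A$ be their union; then $b_A$ has no level. Replacing $\omega$ by $J_n$ and intersecting with $D_{J_n}$, we may assume that the $b_A$ have bounded level. Take $n'$ from (P3), and let $u$ range over $U_{n'}^{|x|}$.

Each $a\in D_\omega$ determines the ultrafilter $\{A:a\in D_A\}$. Let $Z(u)$ be the set of ultrafilters determined by those values $h(u)$ that lie in $D_\omega$. Its size is bounded by (P4), and every principal ultrafilter lies in some $Z(u)$ by (P3). The condition that some member of $Z(u)$ contains $A$ reads $(u,s(b_A))\notin(\neg\phi)^\Box$. So it is uniformly definable in $F$.

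Let $t\ge1$ be maximal such that there are infinitely many pairwise disjoint $t$-element sets, each contained in some $Z(u)$. A maximal disjoint family of such sets of size $t+1$ has finite union $Z_*$. Thus $|Z(u)\setminus Z_*|\le t$ for all $u$.

Given $N$, choose disjoint $t$-element sets $\{z_{ij}:j<t\}\subseteq Z(u_i)\setminus Z_*$ for $i<N$. Choose pairwise disjoint sets $A_{ij}\in z_{ij}$ that belong to no member of $Z_*$. Let $G$ be the set of $u$ such that, for each $j<t$, some member of $Z(u)$ contains $\bigcup_iA_{ij}$. For $u\in G$ this member is unique for each $j$. For $A\subseteq N$ put
\[G_A=\Bigl\{u\in G:\text{some member of $Z(u)$ contains }\bigcup_{i\in A}A_{i0}\Bigr\}.\]
Then $u_i\in G_{\{i\}}$, the sets $G_{\{i\}}$ are pairwise disjoint, and $G_A=\bigcup_{i\in A}G_{\{i\}}$. The formula defining them does not depend on $N$. The converse is clear.
\end{proof}

\section{Limits of transfer}

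We show that countable indivisibility cannot be removed from either case of Theorem~\ref{main}(2). For configurations a rank argument suffices.

\begin{proposition}
Some Horn configuration in a finite language occurs in $\ACF_T$ and in no pure algebraically closed field.
\end{proposition}

\begin{proof}
Fix $e\in E$. Let $A$ be $K$ with symbols for $F$, for the graph of $(x,y)\mapsto ex+y$, for equality (written $\approx$) and for inequality. Let $\Sigma$ be its equality-free universal Horn theory. Suppose that $N\models\Sigma$ is definable in an algebraically closed field and that $j:A\to N$ is a homomorphism. Then $\approx$ is an equivalence relation on $N$, and $X=j(F)/{\approx}$ is infinite.

Horner's scheme expresses ``$p_0,\dots,p_n\in F$ and $x=\sum p_ie^i$'' by a primitive positive formula. By $\Sigma$, in this formula $x$ determines the $p_i$ up to $\approx$. So a definable partial function on $N$ has image containing $X^{n+1}$. Hence $N$ has Morley rank greater than $n$ for every $n$, which is impossible.
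\end{proof}

Patterns give much less control, and we need a different argument. Let $\Gamma$ be the nilpotent group of all maps
\[(x,y,z)\mapsto(x+a,\ y+b,\ z+px+qy+r)\]
of $K^3$. Let $\mathcal F$ consist of the $\Gamma$-images of the following sets: the origin $\{0\}$, the coordinate axes $\ell_1,\ell_2,\ell_3$, and
\[H=\{z=0\},\quad H'=\{x+y+z=0\},\quad X=\{z=xy\},\quad Q=F\times\{0\}^2.\]
Let $\Pi_0$ be the pattern on $\mathcal F$ that records, for all finite $A\neq\emptyset$ and $B$, whether $\bigcap A\setminus\bigcup B$ is empty.

\begin{theorem}\label{counter}
The pattern $\Pi_0$ occurs in $\ACF_T$, but in no pure algebraically closed field. In particular, for $T=\ACF_p$ with $p$ prime or zero, $T$ and $\ACF_T$ disagree on a straightly definable property.
\end{theorem}

The first assertion holds because $\mathcal F$ is uniformly definable. For the second, suppose that $\Pi_0$ is witnessed in an algebraically closed field $C$ by instances $S_Y\subseteq C^m$, $Y\in\mathcal F$, of a formula $\psi$. We will show that near a suitable point, lines become smooth varieties of some dimension $d$, inside a smooth variety of dimension $3d$. The set $Q$ forces $d\ge2$. The identity $X\cap H=\ell_1\cup\ell_2$ then contradicts the following fact.

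\begin{fact}[{\cite[Proposition 2.1]{Har}}]\label{hart}
The punctured spectrum of a Noetherian local ring of depth at least $2$ is connected.
\end{fact}

\subsection{Density}

We use upper Banach density. Let $\Gamma^*\supseteq\Gamma$ be a group and let $B\subseteq\Gamma^*$. For a finitely supported probability measure $\nu$ on a subgroup $\Lambda\le\Gamma$, put
\[\nu^*(B)=\max_{g\in\Gamma^*}\nu\{\lambda:g\lambda\in B\},\qquad \delta_\Lambda(B)=\inf_\nu\nu^*(B).\]
Clearly $\delta_\Gamma\le\delta_\Lambda$ and $(\nu*\nu')^*\le(\nu')^*$. The group $\Lambda$ is amenable. So for finitely many measures $\nu_i$ and any $\eta>0$ there is $\nu$ with $\|\nu*\nu_i-\nu\|_1<\eta$ for all $i$, and therefore
\begin{equation}\label{folner}
\nu^*\le\nu_i^*+\eta\quad\text{for all }i.
\end{equation}
If $\Lambda$ is a direct product, then $\nu$ can be taken to be a product measure. It follows from \eqref{folner} that $\delta_\Lambda$ is subadditive. Call $B$ \emph{null} if $\delta_\Gamma(B)=0$.

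First take $\Gamma^*=\Gamma$. For some $r$, the set $B_0=\{g:\dim S_{\{g0\}}=r\}$ is not null. Enlarge $C$, and intersect all the $S_Y$ with an affine subspace of codimension $r$ that is generic over their parameters. This preserves all the inconsistency conditions, and it makes $S_{\{g0\}}$ finite and nonempty for $g\in B_0$. For these $g$ choose a point $u(g)\in S_{\{g0\}}$ that depends only on $g0$. Write $c_Y(g)$ for the parameter of $S_{gY}$.

Now pass to a sufficiently saturated elementary extension $(C^*,\Gamma^*)$ of the structure $(C,\Gamma,B_0,u,(c_Y)_Y)$. We keep the same notation, so that $S_{gY}=\psi(C^*,c_Y(g))$ for $g\in\Gamma^*$. The inclusions between these sets persist, and $B_0$ is still not null.

For a closed set $V\subseteq(C^*)^m$ put $B_V=\{g\in B_0:u(g)\in V\}$. Fix a minimal $V$ for which $B_V$ is not null. It is irreducible by subadditivity. Let $n=\dim V$. If $\Lambda\le\Gamma$ acts simply transitively on $K^3$, then
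\begin{equation}\label{proper}
\delta_\Lambda(B_{V'})=0\quad\text{for all closed }V'\subsetneq V.
\end{equation}
Indeed, $B_{V'}$ is null, and pushing $\nu$ forward along the map $\Gamma\to\Lambda$ that preserves the image of $0$ does not change $\nu^*(B_{V'})$.

\subsection{Local structure}

Let $0\in Y\in\mathcal F$ and $g\in B_V$. Say that $Y$ is \emph{regular at $g$ of dimension $d$} if $V$ is smooth at $u(g)$ and, in some Zariski neighbourhood of $u(g)$, the set $S_{gY}\cap V$ is a smooth closed subvariety of dimension $d$. This is a definable condition on $g$.

Call $Y_1,Y_2\in\mathcal F$ \emph{complementary} if $Y_i=\Lambda_i0$ for some abelian subgroup $\Lambda=\Lambda_1\times\Lambda_2$ of $\Gamma$ that acts simply transitively. In that case $Y_1\cap Y_2=\{0\}$.

\begin{lemma}\label{regular}
Let $Y_1,Y_2$ be complementary. For all $g\in B_V$ outside a null set, both are regular at $g$, and their dimensions add up to $n$.
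\end{lemma}

\begin{proof}
Suppose that the set $B$ of exceptions is not null, so that $\delta_\Lambda(B)>0$. Write $c_i=c_{Y_i}$; this function is invariant under right multiplication by $\Lambda_i$. Choose a minimal closed set $W_1$ with $\delta_\Lambda(B\cap c_1^{-1}W_1)>0$, and replace $B$ by this intersection. Then $W_1$ is irreducible. Let $k$ be a countable algebraically closed field of definition for $V$ and $W_1$.

\emph{Step 1: making the parameters independent.} For a polynomial $R$ over $k$, let $B_R$ be the set of $g\in B$ such that $R(c_1(g),c_2(g))=0$ but $R(\cdot,c_2(g))$ does not vanish identically on $W_1$. We claim that $\delta_\Lambda(B_R)=0$.

Suppose that $\delta_\Lambda(B_R)=\varepsilon>0$, and let $\nu$ be a product measure on $\Lambda$. Choose $g$ such that $g\lambda_1\lambda_2\in B_R$ with probability at least $\varepsilon$. By the Cauchy--Schwarz inequality there is $\lambda_1'\in\Lambda_1$ such that, with probability at least $\varepsilon^2$ in $(\lambda_1,\lambda_2)$, both $g\lambda_1\lambda_2$ and $g\lambda_1'\lambda_2$ lie in $B_R$. These two elements have the same value of $c_1$, and $c_2(g\lambda'_1\lambda_2)=c_2(g\lambda_1')=:c$. So $R(\cdot,c)$ does not vanish identically on $W_1$, and the set
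\[B^c=\{g'\in B:R(c_1(g'),c)=0\}\]
satisfies $\nu^*(B^c)\ge\varepsilon^2$.

By \eqref{folner}, for any finitely many measures $\nu_i$ on $\Lambda$ there is such a $c$ with $\nu_i^*(B^c)\ge\varepsilon^2/2$ for all $i$. These conditions on $c$ are first order. By saturation, one $c$ satisfies them for all measures, and then $\delta_\Lambda(B^c)>0$. This contradicts the minimality of $W_1$ and proves the claim.

By the claim, \eqref{proper} and saturation, some $g\in B$ avoids all the $B_R$ and all the $B_{V'}$ with $V'\subsetneq V$ closed over $k$. Abbreviate $u=u(g)$ and $c_i=c_i(g)$. Then $u$ is generic in $V$ over $k$, and $k(c_1)$ and $k(c_2)$ are algebraically disjoint over $k$. Moreover $u$ lies in the finite set $S_{gY_1}\cap S_{gY_2}=S_{\{g0\}}$.

\emph{Step 2: this $g$ is not an exception.} Put $t_i=\trdeg(c_i/k)$ and $n_i=\trdeg(u/k(c_i))$. Then
\[t_1+t_2=\trdeg(uc_1c_2/k)\le n+(t_1+n_1-n)+(t_2+n_2-n),\]
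so $n\le n_1+n_2$.

Let $k_1=\overline{k(c_1)}$. Let $W$ be any irreducible component through $u$ of the closure of $S_{gY_1}\cap V$; it is defined over $k_1$. Let $M$ be a nonempty $k$-open subset of the $k$-locus of $(u,c_2)$ on which $\psi$ holds and the projection $\pi:M\to V$ is flat. Let $Z$ be an irreducible component of $\pi^{-1}W$ through $(u,c_2)$. By flatness $Z$ dominates $W$, and
\[\dim Z=\dim W+t_2+n_2-n.\]

Take $(w,c')$ generic in $Z$ over $k_1$. Then $\psi(w,c')$ holds, and so does $\psi(w,c_1)$, since $w$ is generic in $W$. The tuple $c'$ lies in the $k$-locus of $c_2$ and specializes over $k_1$ to $c_2$, which is generic in that locus over $k_1$. So $c'$ and $c_2$ have the same field type over $k_1$. Hence $\psi(\cdot,c_1)\wedge\psi(\cdot,c')$ has finitely many solutions, and $\dim Z=t_2$.

Therefore $\dim W=n-n_2\le n_1$. As $u\in W$, it follows that $n_1+n_2=n$ and that $u$ is generic in $W$ over $k_1$. Thus $W$ is the only component through $u$, it is smooth at $u$, and it agrees with $S_{gY_1}\cap V$ near $u$. Also $V$ is smooth at its generic point $u$. The same argument applies to $Y_2$, which contradicts $g\in B$.
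\end{proof}

\begin{lemma}\label{two}
The set $B$ of those $g\in B_V$ at which $\ell_1$ is regular of dimension at most $1$ is null.
\end{lemma}

\begin{proof}
Let $\lambda_a$ be translation by $(a,0,0)$. Let $Z_g$ be the union of the components of dimension at most $1$ of the closure of $S_{g\ell_1}\cap V$. Then $Z_{g\lambda_a}=Z_g$. The sets $Z_g\cap S_{g\lambda_aQ}$ are uniformly definable, depend only on $g$ and the coset $a+F$, and are disjoint for distinct cosets. So there is $D$, independent of $g$, such that at most $D$ of them are infinite and the others have at most $D$ elements.

If $g\lambda_a\in B$, then $u(g\lambda_a)\in Z_g\cap S_{g\lambda_aQ}$, and these points are distinct for distinct $a$. Let $\nu$ be uniform on the $\lambda_a$, where $a$ runs through $N$ elements in each of $N$ cosets of $F$. Then $\nu^*(B)\le2D/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
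The pairs $(\ell_i,H')$ for $i=1,2,3$ and the pair $(\ell_3,H)$ are complementary, by means of translations. So is $(\ell_3,X)$, by means of the vertical translations and the maps
\[(x,y,z)\mapsto(x+a,\ y+b,\ z+bx+ay+ab).\]
Choose $g\in B_V$ outside the null sets given by Lemma~\ref{regular} for these five pairs and by Lemma~\ref{two}. Write $V_Y$ for the germ of $S_{gY}\cap V$ at the closed point $u=u(g)$. For some $d\ge2$, all the $V_{\ell_i}$ are smooth of dimension $d$, and $V_H$ and $V_X$ are smooth of dimension $n-d$. The pattern gives
\[V_X\cap V_H=V_{\ell_1}\cup V_{\ell_2},\qquad V_{\ell_1}\cap V_{\ell_2}=\{u\}.\]

The second equality, and the dimension theorem in the smooth variety $V_H$, give $2d\le n-d$. The germ $V_X$ is cut out in $V$ by $d$ equations $f_1,\dots,f_d$, so the first equality gives $d\ge(n-d)-d$. Hence $n=3d$. The ring $\mathcal O_{V_H,u}/(f_1,\dots,f_d)$ is then a complete intersection of dimension $d$, so its depth is $d\ge2$. But $V_{\ell_1}$ and $V_{\ell_2}$ divide its punctured spectrum into two disjoint nonempty closed sets. This contradicts Fact~\ref{hart}.
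\end{proof}

\section{Applications}\label{s:app}

We check the indivisibility hypothesis for the familiar dividing lines and then turn to particular fields.

\subsection{Dividing lines}

\begin{corollary}\label{named}
Each of NSOP$_n$ ($n\ge3$), NSOP, NIP$_k$ ($k\ge1$), NFOP$_k$ ($k\ge2$) and NOP$_2$ holds of $T$ if and only if it holds of $\ACF_T$.
\end{corollary}

\begin{proof}
For SOP$_n$ and SOP take $A=(\omega_1,<)$, which is countably indivisible. Let $\Sigma$ forbid $n$-cycles in the first case, and assert transitivity and irreflexivity in the second.

Each remaining property says that there are $\phi$, $a_S$ and $b_i$ such that $\phi(a_S,b_{i_1},\dots,b_{i_k})$ holds iff $(i_1,\dots,i_k)\in S$, where $S$ runs through a family $\mathcal S$ of subsets of $\omega_1^k$ (see \cite{DM,Kim}). For IP$_k$ it is the family of all subsets. For FOP$_k$ it consists of the sets $\{i_k\le f(i_1,\dots,i_{k-1})\}$. For OP$_2$ it consists of those sets with $k=2$ and $f$ nondecreasing. This is a Horn configuration on $A=\mathcal S\sqcup\omega_1$, with relations for membership and non-membership that are required to be disjoint.

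Let $A=\bigcup A_n$ be an increasing union. Some $A_{n_0}$ contains finite blocks $J_1<J_2<\cdots$ of $\omega_1$ with $|J_m|=m$. Let $\mathcal S_m$ be the analogous family of subsets of $J_m^k$. Any choice of members of $\mathcal S_m$, for distinct $m$, is cut out by a single $S\in\mathcal S$. It follows that some $A_n$ cuts out all of $\mathcal S_m$ for infinitely many $m$. Otherwise we could choose distinct $m_n$ and a member of $\mathcal S_{m_n}$ missed by $A_n$, and the resulting $S$ would lie in no $A_n$. Every finite part of $A$ maps homomorphically to $\mathcal S_m\sqcup J_m$ for all large $m$. So $A$ is countably indivisible, and Theorem~\ref{main} applies.
\end{proof}

\begin{corollary}\label{indexed}
The theories $T$ and $\ACF_T$ agree on every Horn pattern whose conditions depend only on quantifier-free types in one of the following index structures:
\begin{enumerate}
\item $\omega$ with its order, or $\omega^2$ with its two coordinate orders;
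\item $\omega^{<\omega}\setminus\{\emptyset\}$ with $\trianglelefteq$, $<_{\mathrm{lex}}$ and the relation $\eta^-\wedge\nu^-\trianglelefteq\xi^-$, where $\eta^-$ is the predecessor of $\eta$;
\item $m^\omega$ for finite $m$, with the relation $\eta\wedge\nu\trianglelefteq\xi$ and relations recording the two values at the first disagreement;
\item the random $k$-uniform hypergraph $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to find a structure $J$ with the same finite substructures such that, in every increasing union $J=\bigcup J_n$, some $J_n$ contains copies of them all. The pattern then extends to a countably indivisible one on $J$ that defines the same property.

(1) Take $J=\omega_1$ or $J=\omega_1\times(2^{\aleph_1})^+$. In the second case infinitely many copies of $\omega_1$ are decomposed in the same way, so some $J_n$ contains an infinite subgrid.

(2) Take the nodes of successor length in $\omega_1^{<\omega_1}$. For every node $\eta$ choose $n(\eta)$ such that $J_{n(\eta)}$ contains infinitely many immediate successors of $\eta$. Some value $n$ is taken densely above some node. Otherwise there is a chain $(\eta_n)$ such that no extension of $\eta_n$ has value $n$, and its union has no value. Build the copy by alternately passing to an extension of value $n$ and taking $\omega$ of its immediate successors in $J_n$.

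(3) Take $J=m^\omega$. By the Baire category theorem, some $J_n$ is dense above a node.

(4) Take $J=G^\omega$, where $k$ sequences form an edge if their values form an edge of $G$ at the first coordinate at which they are not all equal. A set that is dense above a node contains a copy of $G$, so we conclude as in (3).
\end{proof}

\begin{remark}
Corollary~\ref{indexed} recovers the known preservation of stability, NIP, simplicity, NTP$_1$ (hence NSOP$_1$, by \cite{Mut}), NTP$_2$, NATP, NCTP, NBTP and NPM$^{(k)}$, and of the absence of weaves and grids \cite{DKN,AKLL,Kim}. We do not claim that Theorem~\ref{main} contains the whole abstract class defined in \cite{Kim}.
\end{remark}

\subsection{Particular fields}

\begin{corollary}
If $T$ is a completion of the theory of pseudofinite fields or of $\mathrm{ACFA}$, then $\ACF_T$ is supersimple. If $T$ is $\mathrm{RCF}$, $\mathrm{Th}(\mathbb Q_p)$ or a completion of $\mathrm{ACVF}$, then $\ACF_T$ is strongly dependent. In all these cases $T$ and $\ACF_T$ agree on every countably indivisible pattern and configuration.
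\end{corollary}

\begin{proof}
The theories in the first list are supersimple, those in the second are strongly dependent, and all these fields are bounded. Apply Proposition~\ref{global} and Theorem~\ref{main}.
\end{proof}

Write $S(G(F))$ for the complete system of the absolute Galois group of $F$. The next statement is proved for $n=1$ in \cite{DKN}, and our deduction is the same as theirs.

\begin{corollary}\label{galois}
Let $n\ge3$. If an infinite field $F$ is NSOP$_n$, then so is $S(G(F))$. For pure PAC fields the two conditions are equivalent.
\end{corollary}

\begin{proof}
The structure $S(G(F))$ is interpretable in $(K,F)$ by \cite[Proposition 5.5]{Cha02}, so the first assertion follows from Corollary~\ref{named}. The converse for PAC fields is a theorem of Chatzidakis \cite{Cha19}.
\end{proof}

\section{Questions}

Theorem~\ref{counter} shows that some indivisibility is needed in Theorem~\ref{main}(2). We do not know whether its other hypothesis is needed.

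\begin{question}
If the models of $T$ are unbounded, do $T$ and $\ACF_T$ still agree on every countably indivisible pattern?
\end{question}

\begin{question}
The pattern $\Pi_0$ uses negative instances in an essential way. Can $T$ and $\ACF_T$ disagree on a pattern that uses only positive instances?
\end{question}

\begin{question}
Does Theorem~\ref{main} hold for the separable pairs of fields studied by He and Hils \cite{HH}?
\end{question}

\end{document}
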